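\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gp}{\mathscr{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The grim reaper cylinder]{A short proof of the characterization of\\ the grim reaper cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mart\'in, P\'erez-Garc\'ia, Savas-Halilaj and Smoczyk on translating solitons in $\R^3$ that are asymptotic to two half-planes outside a cylinder. The only result we quote is the classical maximum principle. The proof needs neither embeddedness nor a bound on the genus, and $C^0$-asymptotics suffice.
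\end{abstract}

\maketitle

\section{Introduction}

A \emph{translating soliton} of the mean curvature flow, or \emph{translator}, is a smooth immersion $f:M^2\to\R^3$ of a surface without boundary whose mean curvature vector is the normal part of a fixed unit vector $\vv$:
\begin{equation}\label{eq:soliton}
\mathbf H=\vv^{\perp}.
\end{equation}
We always take $\vv=(0,0,1)$, call this direction vertical, and write $M$ both for the surface and for its image. Vertical planes, such as
$$\Pi(t):=\big\{(x_1,x_2,x_3)\in\R^3:x_1=t\big\},$$
solve \eqref{eq:soliton}. So does the \emph{canonical grim reaper cylinder}
$$\gp:=\big\{(x_1,x_2,x_3)\in\R^3:|x_1|<\pi/2,\ x_3=-\log\cos x_1\big\}.$$
Mart\'in, P\'erez-Garc\'ia, Savas-Halilaj and Smoczyk \cite{MPSS} characterized these two examples by their behavior at infinity. The following notion is theirs, except that we also allow $k=0$.

\begin{definition}\label{def:asymp}
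Let $\cH\subset\R^3$ be an open half-plane with unit normal $n$. For $\delta>0$ let $\cH^{\delta}$ be the set of points of $\cH$ at distance greater than $\delta$ from $\partial\cH$.
\begin{enumerate}[\rm (a)]
\item A surface is $C^k$-asymptotic to $\cH$ if it has the form $\{p+\varphi(p)n:p\in\cH\}$, where $\varphi$ is a $C^k$-function and
$$\lim_{\delta\to\infty}\,{\sup}_{\cH^{\delta}}|D^j\varphi|=0\quad\text{for}\quad 0\le j\le k.$$
\item A surface $M$ is $C^k$-asymptotic to the half-planes $\cH_1$, $\cH_2$ outside a solid cylinder $\cC$ if $\partial\cH_1\cup\partial\cH_2\subset\cC$ and $M-\cC$ has two components $M_1$, $M_2$, called the wings, with $M_j$ being $C^k$-asymptotic to $\cH_j$.
\end{enumerate}
\end{definition}

The wings of $\gp$, for instance, approach half-planes of $\Pi(-\pi/2)$ and $\Pi(\pi/2)$. We prove the characterization in the following form.

\begin{thma}
Let $M$ be a connected, properly immersed translator in $\R^3$. Suppose that $M$ is $C^0$-asymptotic to two half-planes outside a solid cylinder whose axis is perpendicular to $\vv$. Then one of the following holds:
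\begin{enumerate}[\rm (a)]
\item $M$ is a vertical plane, and this plane contains both half-planes;
\item the half-planes lie in two distinct parallel planes, and $M$ is the grim reaper cylinder $\gp$, up to a translation and a rotation about a vertical axis.
\end{enumerate}
\end{thma}

\begin{remark}
The statement and its proof are related to earlier work as follows.
\begin{enumerate}[\rm (a)]
\item The main theorem of \cite{MPSS} is the case in which $M$ is embedded, has uniformly bounded genus on compact sets and is $C^1$-asymptotic to the half-planes. Its proof takes limits of translates of $M$, using White's theorems on compactness and on area blow-up. It continues with Alexandrov reflection, a proof that $M$ is a graph, and an asymptotic study of the Gau{\ss} map. Gama and Mart\'in \cite{GM} removed the genus bound by means of compactness and regularity theorems for varifolds. They also treat tilted cylinders and higher dimensions, which we do not consider.
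\smallskip
\item The work closest to ours is that of Impera, M{\o}ller and Rimoldi \cite{IMR}. They discovered that
$$u:=e^{x_3}\cos x_1$$
is superharmonic for the operator $\Delta-\langle\nabla x_3,\nabla\,\cdot\,\rangle$ on any translator in the slab $|x_1|\le\pi/2$. They deduced that such a translator is a grim reaper cylinder if it is bounded from below and parabolic, for example of finite entropy. To check finite entropy in our setting one would need an area estimate inside the cylinder. Recently M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS} showed that a properly immersed translator in a narrower slab is unbounded from below, and obtained rigidity at width $\pi$ under the hypothesis that $u$ attains a local minimum. Our main new step, in Lemma \ref{lem:rigid}, is that on a proper surface in this slab which is bounded from below, \emph{the minimum of $u$ is always attained}.
\smallskip
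\item Perturbing a function so that it attains an extremum is the device behind Omori's maximum principle \cite{Om}, which Chini and M{\o}ller \cite{CM} used to study convex hulls of translators. In Lemmas \ref{lem:wide} and \ref{lem:confine} it replaces the limit surfaces which \cite{MPSS} needs for its comparisons with grim reaper cylinders and planes. Close relatives of these two lemmas are, respectively, the gap theorem of Hoffman, Mart\'in and White \cite{HMW} and the use of the Ahlfors maximum principle in \cite{IMR}. The logarithmic perturbation in Lemma \ref{lem:rigid} is modeled on the classical proof that positive superharmonic functions on $\R^2$ are constant. It plays the part of the catenoid in the halfspace theorem of Hoffman and Meeks \cite{HM}.
\end{enumerate}
\end{remark}

The proof runs as follows. A proper translator which enters a vertical slab of width greater than $\pi$ must climb arbitrarily high inside that slab. This forces the two half-planes to be vertical and, when both point upwards, to be at most $\pi$ apart. Next, the range of $x_1$ on $M$ is controlled by its range at large heights. Hence $M$ is either a plane or is bounded from below and contained in a slab of width $\pi$. In the second case $u$ attains its minimum and is therefore constant, and the positive level sets of $u$ in the slab are the vertical translates of $\gp$. Each of the three steps is a computation at an extremum of an explicit function. No limits of surfaces, area or curvature estimates, or moving planes are involved.

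Section \ref{sec:tools} recalls the maximum principle and derives the identities we need. Section \ref{sec:slabs} contains three lemmas on proper translators, none of which assumes any asymptotic behavior. In Section \ref{sec:proof} we deduce the theorem from them.

\section{A maximum principle and two drift Laplacians}\label{sec:tools}

Let $M$ be a translator. We write $\nabla$ and $\Delta$ for its gradient and Laplacian, $D$ for the euclidean gradient, and $\ee_1,\ee_2,\ee_3$ for the standard basis of $\R^3$. By $\xi=(\xi_1,\xi_2,\xi_3)$ we denote a local unit normal, whose sign will never matter. We work with the two operators
$$L_{\pm}h:=\Delta h\pm\langle\nabla x_3,\nabla h\rangle .$$

\subsection{The maximum principle}
At a local maximum of a smooth function $h$ on $M$ one has $\nabla h=0$ and $L_\pm h\le0$. At a local minimum one has $\nabla h=0$ and $L_\pm h\ge0$. We also use, once, the strong maximum principle of Hopf \cite[Theorem 3.5]{GT} in the following form.

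\begin{theorem}\label{thm:hopf}
If $M$ is connected and a smooth function $h$ with $L_-h\le0$ attains its minimum on $M$, then $h$ is constant.
\end{theorem}

Properness enters in two ways. First, the part of $M$ in a closed bounded subset of $\R^3$ is compact. Second, if $M$ is contained in a connected embedded surface, then it is open and closed there, and so is the whole surface.

\subsection{The coordinate functions}
We have $\langle\nabla x_i,\nabla x_j\rangle=\delta_{ij}-\xi_i\xi_j$, and \eqref{eq:soliton} gives $\Delta x_i=\langle\mathbf H,\ee_i\rangle=\xi_i\xi_3$. Therefore
\begin{equation}\label{eq:coord}
L_+x_i=\delta_{i3}\quad\text{and}\quad L_-x_i=2\xi_i\xi_3-\delta_{i3}.
\end{equation}
All our computations combine \eqref{eq:coord} with the chain rule
\begin{equation}\label{eq:chain}
L_\pm h=\sum_i h_{x_i}\,L_\pm x_i+\sum_{i,j}h_{x_ix_j}\,(\delta_{ij}-\xi_i\xi_j),
\end{equation}
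valid for the restriction to $M$ of a smooth function $h(x_1,x_2,x_3)$.

\subsection{The grim reaper function}
The identity \eqref{eq:Lu} below is due to Impera, M{\o}ller and Rimoldi \cite{IMR}.

\begin{lemma}
On any translator, the function $u=e^{x_3}\cos x_1$ satisfies
\begin{equation}\label{eq:Lu}
L_-u=-\xi_2^2\,u.
\end{equation}
Moreover,
\begin{equation}\label{eq:normal}
|\xi_2|\le e^{-x_3}|\nabla u|\quad\text{and}\quad|\xi_3|\le e^{-x_3}\big(|u|+|\nabla u|\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $u_{x_3}=u_{x_3x_3}=-u_{x_1x_1}=u$ and $u_{x_1x_3}=u_{x_1}$. So the terms with $\xi_1\xi_3$ cancel in \eqref{eq:chain}, and
$$L_-u=u\big\{(2\xi_3^2-1)-(1-\xi_1^2)+(1-\xi_3^2)\big\}=-\xi_2^2\,u.$$
The vectors $T=(\cos x_1,0,\sin x_1)$, $\ee_2$ and $N=(-\sin x_1,0,\cos x_1)$ are orthonormal, and $Du=e^{x_3}N$. Hence
$$e^{-2x_3}|\nabla u|^2=1-\langle\xi,N\rangle^2=\xi_2^2+\langle\xi,T\rangle^2 .$$
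This gives the bound for $\xi_2$. It also gives the bound for $\xi_3$, because
$$|\xi_3|=\big|\langle\xi,N\rangle\cos x_1+\langle\xi,T\rangle\sin x_1\big|\le|\cos x_1|+|\langle\xi,T\rangle|.\qedhere$$
\end{proof}

\section{Proper translators and vertical slabs}\label{sec:slabs}

In this section $M$ is a properly immersed translator. We begin with slabs that are wider than $\gp$.

\begin{lemma}\label{lem:wide}
If $M$ meets the slab $S=\{|x_1-a|<b\}$, where $a\in\R$ and $b>\pi/2$, then $x_3$ is unbounded from above on $M\cap S$.
\end{lemma}

\begin{proof}
We may take $a=0$. Put $\lambda:=\pi/(2b)<1$, choose $\eps>0$ such that $\lambda(1+\eps^2)+\eps<1$, and define on $S$ the function
$$h:=x_3+\lambda^{-1}\log\cos(\lambda x_1)-\eps\sqrt{1+x_2^2}.$$
Suppose that $x_3\le t$ on $M\cap S$. At the points of $M\cap S$ where $h\ge c$ we then have
$$c\le x_3\le t,\qquad\eps|x_2|\le t-c,\qquad\cos(\lambda x_1)\ge e^{\lambda(c-t)}.$$
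So these superlevel sets are compact, and $h$ attains a maximum on the open subset $M\cap S$ of $M$. At a maximum point the vector $Dh=(-\tan(\lambda x_1),h_{x_2},1)$ is normal to $M$. Since $|h_{x_2}|\le\eps$, we get there
$$1-\xi_1^2=\frac{1+h_{x_2}^2}{\cos^{-2}(\lambda x_1)+h_{x_2}^2}\le(1+\eps^2)\cos^2(\lambda x_1).$$
Consequently,
$$L_+h=1-\frac{\lambda(1-\xi_1^2)}{\cos^2(\lambda x_1)}-\frac{\eps(1-\xi_2^2)}{(1+x_2^2)^{3/2}}\ge1-\lambda(1+\eps^2)-\eps>0,$$
which is impossible at a maximum.
\end{proof}

The next lemma says that a bound for $|x_1|$ propagates downwards.

\begin{lemma}\label{lem:confine}
Suppose that $x_1$ is bounded on $M$, and that $|x_1|\le c$ on $M\cap\{x_3\ge t\}$ for some $c,t\in\R$. Then $|x_1|\le c$ on all of $M$.
\end{lemma}

\begin{proof}
Fix a sign and $\eps>0$. On $M\cap\{x_3\le t\}$, which we may assume non-empty, the function
$$h:=\pm x_1+\eps(3x_3-x_2^2)$$
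has compact superlevel sets and so attains its maximum. Because
$$L_+h=\eps\big(3-2(1-\xi_2^2)\big)>0,$$
this happens at a point with $x_3=t$. Thus $h\le c+3\eps t$ on $M\cap\{x_3\le t\}$. Now let $\eps\to0$ at each point.
\end{proof}

Finally, we treat the critical width.

\begin{lemma}\label{lem:rigid}
Suppose that $M$ is connected, that $|x_1|\le\pi/2$ on $M$, and that $x_3$ is bounded from below on $M$. Then $M$ is a vertical translate of $\gp$.
\end{lemma}

\begin{proof}
Translate $M$ vertically so that $x_3\ge1$. On $M$ we have $u\ge0$, hence $L_-u\le0$ by \eqref{eq:Lu}. Set
$$m:={\inf}_M u,\qquad K:=2+4m^2,\qquad\rho:=Kx_2^2+x_3^2 .$$
The sublevel sets of $\rho$ in $M$ are compact, and
\begin{equation}\label{eq:rho}
\max\{1,|x_2|\}\le\sqrt\rho,\qquad|\nabla\rho|\le|D\rho|\le2\sqrt{K\rho}.
\end{equation}
Therefore, for each $\eps>0$, the function $u+\eps\log\rho$ attains its minimum at a point $p_\eps\in M$. For every $q\in M$ we have $m\le u(p_\eps)\le u(q)+\eps\log\rho(q)$, and so
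\begin{equation}\label{eq:minimizing}
\lim_{\eps\to0}u(p_\eps)=m.
\end{equation}

\begin{claim}
For all sufficiently small $\eps$ we have $\rho(p_\eps)\le36K^2$.
\end{claim}

\noindent{\it Proof of the claim.} We evaluate all functions at $p_\eps$, and write $o(1)$ for quantities that tend to zero with $\eps$. Since $L_-u\le0$, the conditions for a minimum give $\nabla u=-\eps\nabla\rho/\rho$ and $L_-\log\rho\ge0$. The latter inequality reads
\begin{equation}\label{eq:second}
\frac{|\nabla\rho|^2}{\rho}\le L_-\rho .
\end{equation}
The former equation and \eqref{eq:rho} yield $\sqrt\rho\,|\nabla u|\le2\eps\sqrt K$. We insert this and \eqref{eq:minimizing} into \eqref{eq:normal}. As $e^{-x_3}\le1$ and $x_3e^{-2x_3}\le1$, we find
\begin{equation}\label{eq:small}
\sqrt\rho\,\xi_2=o(1)\quad\text{and}\quad x_3\,\xi_3^2\le m^2+o(1).
\end{equation}

Now we estimate both sides of \eqref{eq:second}, using \eqref{eq:rho} and \eqref{eq:small}. On the right,
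\begin{align*}
L_-\rho&=2K(1-\xi_2^2)+4Kx_2\xi_2\xi_3+2(1-\xi_3^2)+2x_3(2\xi_3^2-1)\\
&\le2K+2+4m^2-2x_3+o(1)\\
&=3K-2x_3+o(1).
\end{align*}
On the left, $\langle\nabla\rho,\ee_2\rangle=2Kx_2-\langle D\rho,\xi\rangle\xi_2=2Kx_2+o(1)$, so that
$$\frac{|\nabla\rho|^2}{\rho}\ge\frac{4K^2x_2^2}{\rho}+o(1)=4K\Big(1-\frac{x_3^2}{\rho}\Big)+o(1).$$
For small $\eps$ the total error is at most $1\le x_3$, and \eqref{eq:second} implies
$$4K\Big(1-\frac{x_3^2}{\rho}\Big)+x_3\le3K .$$
Both summands on the left are non-negative, so each is at most $3K$. This means that $\rho\le4x_3^2$ and $x_3\le3K$, and the claim follows.

\medskip
By the claim, the points $p_\eps$ have an accumulation point in $M$ as $\eps\to0$. By \eqref{eq:minimizing}, $u$ attains its minimum there, and Theorem \ref{thm:hopf} gives $u\equiv m$. If $m$ were zero, $M$ would be one of the planes $\Pi(\pm\pi/2)$, which are not bounded from below. Hence $m>0$. Then $M$ is contained in $\gp+(0,0,\log m)$ and, being proper, is equal to it.
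\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We use the notation of Definition \ref{def:asymp}. After a rotation about a vertical line, the axis of $\cC$ is parallel to $\ee_2$. The lines $\partial\cH_1$ and $\partial\cH_2$ lie in $\cC$, so they too are parallel to $\ee_2$.

\medskip
{\bf STEP 1:} {\it The function $x_1$ is bounded on $M$, and both half-planes are vertical.}

Let $M_j$ be the graph of $\varphi_j$, and choose $\delta$ such that $|\varphi_j|<1$ on $\cH_j^\delta$ for $j=1,2$. The part of $M_j$ over $\cH_j^\delta$ is within distance $1$ of the plane containing $\cH_j$. The rest of $M_j$ is within distance $\delta$ of the plane through $\partial\cH_j$ perpendicular to $\cH_j$. The cylinder $\cC$ is within bounded distance of each of these planes. So $M$ lies within bounded distance of a union of four planes parallel to $\ee_2$.

Each of the four planes has an equation $x_1=t$ or $x_3=\alpha x_1+\beta$. If $|a|$ is large, the slab $S=\{|x_1-a|<2\}$ is far from the planes of the first kind. Then $M\cap S$ stays within bounded distance of the planes of the second kind, so $x_3$ is bounded on it. By Lemma \ref{lem:wide}, $M\cap S$ is empty. Thus $x_1$ is bounded on $M$, and hence on $\cH_j^\delta$. It follows that for suitable numbers $a_j$, $c_j$, either
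$$\cH_j=\{x_1=a_j,\ x_3>c_j\}\quad\text{or}\quad\cH_j=\{x_1=a_j,\ x_3<c_j\}.$$
We call the wing $M_j$ \emph{upward} in the first case and \emph{downward} in the second.

\medskip
{\bf STEP 2:} {\it Either {\rm(a)} holds, or both wings are upward and, after a translation, $\{a_1,a_2\}=\{-d,d\}$ and $|x_1|\le d$ on $M$, for some $d>0$.}

The height $x_3$ is bounded from above on $\cC$ and on any downward wing. By Lemma \ref{lem:wide} it is not bounded from above on $M$, so at least one wing is upward. Translate $M$ along $\ee_1$ so that the set of the numbers $a_j$ belonging to upward wings becomes $\{-d,d\}$, with $d\ge0$. All sufficiently high points of $M$ lie on upward wings. Therefore
\begin{equation}\label{eq:top}
|x_1|\to d\quad\text{uniformly on $M$ as}\quad x_3\to+\infty .
\end{equation}
Lemma \ref{lem:confine} now applies with every $c>d$, and gives $|x_1|\le d$ on $M$.

If $d=0$, then $M=\Pi(0)$. Since the wings are asymptotic to the half-planes, $a_1=a_2=0$, and (a) holds. If $d>0$, then both wings are upward and $\{a_1,a_2\}=\{-d,d\}$.

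\medskip
{\bf STEP 3:} {\it If $d>0$, then {\rm(b)} holds.}

The half-planes lie in the distinct parallel planes $\Pi(-d)$ and $\Pi(d)$. In particular $x_1$ takes both signs on $M$, and since $M$ is connected, it meets $\Pi(0)$. For $0<b<d$, the set $M\cap\{|x_1|<b\}$ is thus non-empty, and by \eqref{eq:top} its height is bounded from above. Lemma \ref{lem:wide} gives $b\le\pi/2$. Hence $d\le\pi/2$, and so $|x_1|\le\pi/2$ on $M$.

Finally, $x_3$ is bounded from below on $\cC$ and on the two upward wings, hence on $M$. By Lemma \ref{lem:rigid}, $M$ is a vertical translate of $\gp$. \qed

\begin{thebibliography}{MPSS}

\bibitem[CM]{CM}
F.~Chini and N.~M. M{\o}ller, \emph{Bi-halfspace and convex hull theorems for translating solitons}, Int. Math. Res. Not. IMRN (2021); arXiv:1809.01069.

\bibitem[GM]{GM}
E.~S. Gama and F.~Mart\'in, \emph{Translating solitons of the mean curvature flow asymptotic to hyperplanes in $\R^{n+1}$}, Int. Math. Res. Not. IMRN (2020); arXiv:1802.08468.

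\bibitem[GT]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[HMW]{HMW}
D.~Hoffman, F.~Mart\'in and B.~White, \emph{Annuloids and $\Delta$-wings}, arXiv:2304.11447.

\bibitem[HM]{HM}
D.~Hoffman and W.~H. Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. \textbf{101} (1990), 373--377.

\bibitem[IMR]{IMR}
D.~Impera, N.~M. M{\o}ller and M.~Rimoldi, \emph{Rigidity and non-existence results for collapsed translators}, arXiv:2304.11953.

\bibitem[MPSS]{MPSS}
F.~Mart\'in, J.~P\'erez-Garc\'ia, A.~Savas-Halilaj and K.~Smoczyk, \emph{A characterization of the grim reaper cylinder}, J. Reine Angew. Math. \textbf{746} (2019), 209--234; arXiv:1508.01539.

\bibitem[MSS]{MSS}
N.~M. M{\o}ller, A.~Savas-Halilaj and K.~Smoczyk, \emph{Ancient solutions of mean curvature flow in a slab}, arXiv:2611.32887.

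\bibitem[Om]{Om}
H.~Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\end{thebibliography}

\end{document}
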